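\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Johnson-type graphs: positive scalar products and chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of the graph $J_\pm(n,k,t)$ are the vectors in $\{-1,0,1\}^n$ with $k$ nonzero coordinates, and two of them are adjacent when their scalar product is $t$. We prove a Frankl--F\"uredi theorem for these graphs: if $t\ge 0$, $k\ge \frac{11}{2}t+3$ and $n$ is large, then the independence number equals $2\binom{n-t-1}{k-t-1}$. The constant $\frac{11}{2}$ is optimal. It is the first of infinitely many thresholds $\frac{11}{2},5,\frac{33}{8},4,\ldots\to 3$ for the ratio $k/t$. In the limit of large $t$, the leading coefficient of the independence number jumps by one at each of them.

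We also prove the conjecture of Cherkashin and Kiselev on $J_\pm(n,4,1)$, and we determine the order of growth of the chromatic number of $J_\pm(n,k,t)$ for all fixed $k$ and $t$.
\end{abstract}

\section{Introduction}

We write $\alpha[G]$ and $\chi[G]$ for the independence number and the chromatic number of a graph $G$. The \textit{support} $\supp x$ of a vector $x$ is the set of its nonzero coordinates, and the \textit{weight} $|x|$ is the size of the support.

The \textit{Johnson-type graph} $J_\pm(n,k,t)$ has as vertices all vectors of weight $k$ in $\{-1,0,1\}^n$, and $x$ is adjacent to $y$ when $\ip xy=t$. The vectors without negative coordinates induce the generalized Johnson graph $J(n,k,t)$. Replacing the condition $\ip xy=t$ by $\ip xy\le t$ turns $J_\pm(n,k,t)$ into the Kneser-type graph $K_\pm(n,k,t)$.

Throughout the paper $k$ and $t$ are fixed and $n$ tends to infinity. Implicit constants may depend on $k$ and $t$. We put
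\[
m:=k-t-1.
\]

\subsection{Independence and chromatic numbers of \texorpdfstring{$J(n,k,t)$}{J(n,k,t)}}

Finding $\alpha[J(n,k,t)]$ is the forbidden intersection problem of Erd\H os and S\'os. For large $n$ the central result is the following.

\begin{theorem}[Frankl--F\"uredi,~\cite{FF}]\label{thm:FF}
If $0\le t<k$, then $\alpha[J(n,k,t)]=\Theta(n^{\max\{t,m\}})$. If $k\ge 2t+2$ and $n>n_0(k)$, then
\[
\alpha[J(n,k,t)]=\binom{n-t-1}{k-t-1}.
\]
\end{theorem}

The chromatic number of $J(n,k,t)$ has order $n^{\min\{t+1,k-t\}}$; see~\cite{Z} for sharper estimates.

\subsection{Known facts about the graphs \texorpdfstring{$J_\pm(n,k,t)$}{J(n,k,t)}}

Vectors with coordinates $0,\pm1$ entered the subject through Raigorodskii's work on the chromatic number of Euclidean space~\cite{R}. There $k$ and $|t|$ are proportional to $n$; see~\cite{AKKR} for recent bounds in that range.

For fixed $k$, Frankl and Kupavskii~\cite{FKu} determined $\alpha[K_\pm(n,k,t)]$, and they found the asymptotics of $\alpha[J_\pm(n,k,t)]$ when $t<0$. Cherkashin and Kiselev~\cite{CK} found the exact value for every odd negative $t$ and for $t=0$. We record two cases.

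\begin{theorem}[Cherkashin--Kiselev,~\cite{CK}]\label{thm:CK}
If $n>n_0(k)$, then $\alpha[J_\pm(n,k,-1)]=\binom nk$ and $\alpha[J_\pm(n,k,0)]=2\binom{n-1}{k-1}$.
\end{theorem}

Much less is known for positive $t$, which is the direct analogue of the Erd\H os--S\'os problem. The general bounds from~\cite{CK} are
\begin{equation}\label{eq:trivial}
2\,\alpha[J(n,k,t)]\le \alpha[J_\pm(n,k,t)]\le 2^k\alpha[J(n,k,t)].
\end{equation}
The upper bound is attained when $t=k-1$. Cherkashin, Kulikov and Raigorodskii~\cite{CKR} showed that $\alpha[J_\pm(n,3,1)]=6n-28$ for large $n$. For the next case, Cherkashin and Kiselev conjectured that $\alpha[J_\pm(n,4,1)]=2n(n-2)$ for large even $n$. Lobatskii and Shubin~\cite{LS} solved the related problem in which $k=4$ and both scalar products $1$ and $2$ are forbidden.

As for colourings, it is observed in~\cite{CK} that $\chi[J_\pm(n,k,0)]$ is linear in $n$ for $k\le3$. For $k\ge4$ the gap between $n$ and $n\log n$ is left there as an open question. Cherkashin~\cite{Ch} showed that the chromatic number has order $\log n$ for $(k,t)=(2,-1)$ and $(3,-1)$, and order $\log\log n$ for $(k,t)=(3,-2)$.

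\subsection{Results}

Following~\cite{CK}, we call the coordinates $i\in[n]$ \textit{places} and the vectors $\pm e_i$ \textit{signplaces}. A vector in $\{-1,0,1\}^n$ is identified with the set of its signplaces. Thus $w\subset x$ means that $x$ coincides with $w$ on $\supp w$, and $|x\cap y|$ is the number of places where $x$ and $y$ have the same nonzero value. If $S\in\{-1,1\}^n$ and $u\subset S$ has weight $t+1$, then the set
\[
\{x : u\subset x\subset S,\ |x|=k\}
\]
is called a \textit{star} with \textit{centre} $u$. It has $\binom{n-t-1}{m}$ members.

Our first theorem shows that the lower bound in~\eqref{eq:trivial} is the truth when $k/t$ is large enough.

\begin{theorem}\label{thm:exact}
Let $t\ge0$, $k\ge\frac{11}{2}t+3$ and $n>n_0(k)$. Then
\[
\alpha[J_\pm(n,k,t)]=2\binom{n-t-1}{k-t-1},
\]
and every independent set of this size is the union of two stars.
\end{theorem}

In view of Theorem~\ref{thm:FF} one might expect this formula to hold down to $k\approx 2t$. It does not. For $L\ge2$ put
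\[
\kappa_L:=1+\frac{(L+1)^2}{2\lfloor L^2/4\rfloor}.
\]
The sequence $\kappa_2=\frac{11}2$, $\kappa_3=5$, $\kappa_4=\frac{33}8$, $\kappa_5=4,\ldots$ decreases to $3$.

\begin{theorem}\label{thm:stairs}
Let $t\ge0$ and $k\ge2t+3$. Then the limit
\[
c(k,t):=\lim_{n\to\infty}\alpha[J_\pm(n,k,t)]\Big/\binom{n}{k-t-1}
\]
exists and satisfies $2\le c(k,t)\le(t+2)2^{m}$. Moreover, the following holds for all $L\ge2$, $\Delta\ge0$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $k\ge\kappa_Lt$, then $c(k,t)\le L$.
\item[(ii)] If $k\le\kappa_Lt-\Delta$, then $c(k,t)\ge L+1-(L+1)^3e^{-\Delta^2/(81t)}$.
\item[(iii)] If $k\le(3-\varepsilon)t$, then $c(k,t)\ge\frac14e^{\varepsilon^2t/8}$.
\end{itemize}
\end{theorem}

In particular, $c(k,t)=2$ for $k\ge\frac{11}2t$, while $c(k,t)>2$ for $k\le\frac{11}2t-17\sqrt t$. So the constant $\frac{11}{2}$ in Theorem~\ref{thm:exact} cannot be lowered. If $t\to\infty$ and $k/t\to\kappa$, then $c(k,t)\to L+1$ when $\kappa_{L+1}<\kappa<\kappa_L$, and $c(k,t)$ grows exponentially in $t$ when $\kappa<3$. The proof also gives a finite procedure that computes each $c(k,t)$ to any prescribed accuracy; see~\eqref{eq:sandwich}.

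On the boundary $k=2t+2$ another construction competes with stars. The next theorem confirms the conjecture of Cherkashin and Kiselev, and it covers odd $n$ as well.

\begin{theorem}\label{thm:41}
For all sufficiently large $n$,
\[
\alpha[J_\pm(n,4,1)]=16\binom{\lfloor n/2\rfloor}{2}.
\]
The only independent sets of this size are those of Example~\ref{ex:pairs}.
\end{theorem}

Finally, we find the order of the chromatic number for all values of the parameters. We omit $t=-k$, where the graph is a matching. Let $\log^{(r)}$ denote the $r$ times iterated logarithm.

\begin{theorem}\label{thm:chi}
Let $-k<t<k$. Then
\[
\chi[J_\pm(n,k,t)]=
\begin{cases}
\Theta\big(n^{\min\{t+1,\,k-t\}}\big) & \mbox{ if } t\ge1,\\
\Theta(n) & \mbox{ if } t=0 \mbox{ and } k\le3,\\
\Theta(n\log n) & \mbox{ if } t=0 \mbox{ and } k\ge4,\\
\Theta\big(\log^{(r)}n\big) & \mbox{ if } t<0, \mbox{ where } r=\big\lceil |t|/(k-|t|)\big\rceil.
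\end{cases}
\]
For $t<0$ the same estimate holds for $\chi[K_\pm(n,k,t)]$.
\end{theorem}

\paragraph{Structure of the paper.}
Section~\ref{tools} collects the tools. The main one is a reduction, by the delta-system method, of arbitrary independent sets to systems of stars. Section~\ref{examples} presents the constructions. Theorems~\ref{thm:stairs}, \ref{thm:exact} and~\ref{thm:chi} are proved in Section~\ref{proofs}, and Theorem~\ref{thm:41} in Section~\ref{small}. Section~\ref{open} lists what remains open.

\section{Tools}\label{tools}

\subsection{Kernels and the delta-system method}

Let $I$ be an independent set in $J_\pm(n,k,t)$, where $t<k$. A vector $w$ is a \textit{kernel} of $I$ if for every set $Z$ of at most $k$ places outside $\supp w$ there is $x\in I$ with $w\subset x$ and $\supp x\cap Z=\emptyset$. Every member of $I$ is a kernel.

\begin{lemma}\label{lem:kernel}
If $w$ and $w'$ are kernels of $I$, possibly equal, then $\ip w{w'}\ne t$.
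\end{lemma}

\begin{proof}
Choose $x\in I$ that contains $w$ and vanishes on $\supp w'\setminus\supp w$. Then choose $x'\in I$ that contains $w'$ and vanishes on $\supp x\setminus\supp w'$. The supports of $x$ and $x'$ meet exactly in $\supp w\cap\supp w'$, so $\ip w{w'}=\ip x{x'}\neq t$.
\end{proof}

A \textit{sunflower} with \textit{core} $W$ is a family of sets any two of which intersect exactly in $W$.

\begin{theorem}[F\"uredi,~\cite{Fu}]\label{thm:Fu}
For all $s>k$ there is $\gamma=\gamma(k,s)>0$ such that every family $\mathcal F$ of $k$-sets has a subfamily $\mathcal F^*$ with $|\mathcal F^*|\ge\gamma|\mathcal F|$ and the following properties.
\begin{itemize}
\item[(i)] $\mathcal F^*$ is $k$-partite, so the subsets of each member are identified with the subsets of $[k]$.
\item[(ii)] Under this identification $\{A\cap B: B\in\mathcal F^*,\,B\ne A\}$ is the same family $\mathcal M$ for all $A\in\mathcal F^*$, and $\mathcal M$ is closed under intersection.
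\item[(iii)] For distinct $A,B\in\mathcal F^*$ the set $A\cap B$ is the core of a sunflower formed by $s$ members of $\mathcal F^*$.
\end{itemize}
\end{theorem}

We apply this with $s=2k+1$ to subsets of $I$, viewed as families of sets of signplaces. Since $k$ places carry $2k$ signplaces, every intersection in (iii) is a kernel of $I$. In particular, by Lemma~\ref{lem:kernel}, $\mathcal M$ contains no set of size $t$.

\subsection{Families closed under intersection}

The next lemma comes from the proof of Theorem~\ref{thm:FF}. It rests on a theorem of Frankl and Katona~\cite{FKa}. We include the argument for completeness.

\begin{lemma}[Frankl--F\"uredi,~\cite{FF}]\label{lem:closed}
Let $t\ge0$ and $k\ge2t+3$. Let $\mathcal M$ be a family of proper subsets of $[k]$ that is closed under intersection and has no member of size $t$. Let $R\subset[k]$ be an inclusion-minimal set contained in no member of $\mathcal M$. Then $|R|\le m$. If $|R|=m$, then every proper subset of $[k]$ containing $[k]\setminus R$ belongs to $\mathcal M$.
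\end{lemma}

\begin{proof}
Let $g\ge1$, and let $D_1,\dots,D_a$ be subsets of a set $X$ such that $|\bigcap_{i\in A}D_i|\ne|A|-g$ for all nonempty $A\subset[a]$. We claim that $a\le|X|+g-1$, and that for $g\ge2$ even $a\le|D_j|+g-1$ for every $j$.

For $g=1$ we use induction on $|X|$. All the sets $D_j$ are nonempty. Let $\deg x$ be the number of indices $i$ with $x\in D_i$. If $x\in D_j$, then the sets $(D_i\cap D_j)\setminus\{x\}$ with $i\ne j$ and $x\in D_i$ satisfy the hypothesis on the ground set $D_j\setminus\{x\}$. Hence $\deg x\le|D_j|$, and
\[
a=\sum_j\sum_{x\in D_j}\frac1{|D_j|}\le\sum_j\sum_{x\in D_j}\frac1{\deg x}\le|X|.
\]
For $g\ge2$ the sets $D_i\cap D_j$, $i\ne j$, satisfy the hypothesis with $g-1$ on the ground set $D_j$. The claim follows by induction on $g$.

If $|R|\le t$, then $|R|<m$ and we are done. Otherwise, for each $i\in R$ choose $M_i\in\mathcal M$ with $M_i\cap R=R\setminus\{i\}$. The sets $D_i=M_i\setminus R$ satisfy the hypothesis with $X=[k]\setminus R$ and $g=|R|-t$, and the claim gives $|R|\le m$. If $|R|=m$, then $g\ge2$, so $|D_i|\ge t+1=|X|$. Thus $M_i=[k]\setminus\{i\}$ for all $i\in R$, and it remains to take intersections.
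\end{proof}

\subsection{Star systems}

In this subsection $t\ge0$ and $k\ge2t+3$.

\begin{definition}
A \emph{star system} on $N$ places is a set of pairs $(u,p)$. The \emph{centre} $u$ is a $\{-1,0,1\}$-vector of weight $t+1$, and all centres lie in one space of arbitrary dimension. The \emph{petal} $p\in\{-1,0,1\}^N$ has weight $m$. Any two pairs $(u,p)$ and $(u',p')$ must satisfy the following conditions.
\begin{itemize}
\item[(S1)] If $u=u'$, then there is no place where $p$ and $p'$ have opposite signs.
\item[(S2)] If $u\ne u'$, then $\ip u{u'}+|p\cap p'|\le t-1$.
\end{itemize}
Let $M(N)$ be the largest size of a star system on $N$ places.
\end{definition}

Stars whose petals have weight one appear under the name of snakes in~\cite{CKR,LS}, and in~\cite{LS} the scalar products of their centres are used in a similar way.

Suppose that $\ell$ centres $u_1,\dots,u_\ell$ occur with the same petal. By (S2) their scalar products are negative, so $0\le\|\sum u_i\|^2\le\ell(t+1)-\ell(\ell-1)$ and $\ell\le t+2$. Hence
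\begin{equation}\label{eq:finite}
M(N)\le(t+2)2^m\binom Nm.
\end{equation}
This also bounds the number of coordinates used by the centres, so $M(N)$ can be found by a finite search.

\begin{lemma}\label{lem:structure}
Let $I$ be an independent set in $J_\pm(n,k,t)$.
\begin{itemize}
\item[(a)] There is $I^*\subset I$ with $|I|=O(|I^*|)$ such that every member of $I^*$ contains a vector of weight at most $m$ that lies in no other member of $I^*$.
\item[(b)] All but $O(n^{m-1})$ members $x$ of $I$ can be written as $x=u+p$, with $\supp u\cap\supp p=\emptyset$, so that the pairs $(u,p)$ form a star system.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Theorem~\ref{thm:Fu} to $I$ and take $R$ from Lemma~\ref{lem:closed}. The part of $x\in I^*$ indexed by $R$ lies in no other member of $I^*$.

For (b), call $x\in I$ \textit{regular} if $x=u+p$, where $|u|=t+1$, $|p|=m$, and $u+w$ is a kernel of $I$ for every $w\subset p$. Apply Theorem~\ref{thm:Fu} to the set of irregular members. If $|R|=m$, then by Lemma~\ref{lem:closed} the selected members would be regular. So $|R|\le m-1$. Each selected member is determined by its part indexed by $R$, so there are $O(n^{m-1})$ irregular members.

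Fix a decomposition of each regular member, and consider two of them, $u+p$ and $u'+p'$. Suppose that $u=u'$ and that $a\subset p$, $-a\subset p'$ for a signplace $a$. Then $\ip{u+a}{u-a}=t$, contrary to Lemma~\ref{lem:kernel}. This proves (S1). If $u\ne u'$, then $\ip u{u'}\le t$. For every $w\subset p\cap p'$ we have
\[
\ip u{u'}+|w|=\ip{u+w}{u'+w}\ne t,
\]
which proves (S2).
\end{proof}

The thresholds $\kappa_L$ come from Plotkin's averaging argument~\cite{P}, applied to the centres and the petals simultaneously.

\begin{lemma}\label{lem:plotkin}
Let $L\ge2$. Suppose that a star system contains $L+1$ pairs with distinct centres, and that the supports of their petals have $q$ common places. Then $q+1<(\kappa_L-1)t$.
\end{lemma}

\begin{proof}
Let the pairs be $(u_i,p_i)$. From $\|\sum u_i\|^2\ge0$ we get $\sum_{i<j}\ip{u_i}{u_j}\ge-(L+1)(t+1)/2$. Among $L+1$ signs there are at least $\lfloor L^2/4\rfloor$ pairs of equal ones, so $\sum_{i<j}|p_i\cap p_j|\ge q\lfloor L^2/4\rfloor$. Summing (S2) over $i<j$ gives
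\[
q\left\lfloor \frac{L^2}4\right\rfloor\le\binom{L+1}2(t-1)+\frac{(L+1)(t+1)}2=\frac{(L+1)^2}2\,t-\frac{L^2-1}2.
\]
It remains to note that $(L^2-1)/2>\lfloor L^2/4\rfloor$.
\end{proof}

\subsection{Universal families and shift graphs}

The following fact is standard; see~\cite{KS}.

\begin{lemma}\label{lem:universal}
For fixed $\ell$ and a nonempty finite set $U$ there is a family of $O(\log(2|U|))$ functions $U\to\{-1,1\}$ that contains an extension of every partial function defined on at most $\ell$ points.
\end{lemma}

\begin{proof}
Take $q$ independent uniformly random functions. The probability of failure is at most $(2|U|+1)^\ell(1-2^{-\ell})^q$, which is less than $1$ for some $q=O(\log(2|U|))$.
\end{proof}

The \textit{shift graph} $\mathrm{Sh}_r(n)$ of Erd\H os and Hajnal~\cite{EH} has the increasing $r$-tuples from $[n]$ as vertices. It joins $(z_0,\dots,z_{r-1})$ to $(z_1,\dots,z_r)$ whenever $z_0<\dots<z_r$. In particular, $\mathrm{Sh}_1(n)$ is complete. Given a proper colouring of $\mathrm{Sh}_{r+1}(n)$, assign to each $r$-tuple the set of colours of its extensions to the right. This is a proper colouring of $\mathrm{Sh}_r(n)$, which gives the classical bound
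\begin{equation}\label{eq:shift}
\chi[\mathrm{Sh}_{r+1}(n)]\ge\log_2^{(r)}n.
\end{equation}

Avart, Kay, Reiher and R\"odl~\cite{AKRR} found the order of the chromatic number of every graph on $k$-tuples that is defined by a single order type. We have to exclude many order types at once, without multiplying the numbers of colours.

\begin{lemma}\label{lem:shift}
Let $1\le r<k$. The increasing $k$-tuples from $[n]$ can be coloured with $O(\log^{(r)}n)$ colours so that
\[
(x_{i_1},\dots,x_{i_r})\ne(y_{i_0},\dots,y_{i_{r-1}})
\]
for all tuples $x,y$ of the same colour and all indices $i_0<\dots<i_r$.
\end{lemma}

\begin{proof}
We use induction on $r$. There is a proper colouring $\varphi$ of $\mathrm{Sh}_r(n)$ with $q=O(\log^{(r-1)}n)$ colours. For $r=1$ this is trivial, and for $r\ge2$ it is the lemma with $(r,r-1)$ in place of $(k,r)$.

Put $U=\binom{[k]}{r+1}\times[q]$. A tuple $x$ defines a partial function on $U$ as follows. For each $A=\{i_0<\dots<i_r\}$ it takes the value $1$ at $(A,\varphi(x_{i_0},\dots,x_{i_{r-1}}))$ and the value $-1$ at $(A,\varphi(x_{i_1},\dots,x_{i_r}))$. These two points are different because $\varphi$ is proper. Colour $x$ by an extension of this partial function from the family of Lemma~\ref{lem:universal}. If $x$ and $y$ have the same colour, then $\varphi(x_{i_1},\dots,x_{i_r})\ne\varphi(y_{i_0},\dots,y_{i_{r-1}})$.
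\end{proof}

\section{Examples}\label{examples}

The first two examples are taken from~\cite{CK}.

\begin{example}\label{ex:two}
Let $t\ge0$ and let $\Sigma$ be a star. All scalar products in $\Sigma\cup(-\Sigma)$ have absolute value at least $t+1$. So this set is independent, and it has $2\binom{n-t-1}{m}$ members.
\end{example}

\begin{example}\label{ex:pairs}
Choose $\lfloor n/2\rfloor$ disjoint pairs of places, and take all vectors whose support is the union of two of these pairs. All scalar products are even, so we get an independent set of size $16\binom{\lfloor n/2\rfloor}2$ in $J_\pm(n,4,1)$.
\end{example}

In the rest of this section $t\ge0$ and $k\ge2t+3$. We first turn a star system into an independent set.

\begin{example}\label{ex:blow}
For every fixed $N\ge m$ we have $\alpha[J_\pm(n,k,t)]\ge(1-o(1))M(N)(n/N)^m$.
\end{example}

\begin{proof}
Take a largest star system on $N$ places. Reserve a bounded number of the $n$ coordinates for its centres. Among the other coordinates choose disjoint blocks $B_1,\dots,B_N$ of size $(1-o(1))n/N$. For each pair $(u,p)$ take all vectors
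\[
u+\sum_{i\in\supp p}p_ie_{j_i},\qquad j_i\in B_i.
\]
By (S1), two vectors with the same centre have scalar product at least $t+1$. By (S2), two vectors with different centres have scalar product at most $t-1$.
\end{proof}

The next construction uses many almost complete stars.

\begin{example}\label{ex:many}
Let $L\ge1$, $\lambda=\lfloor(t+1)/L\rfloor$ and $\theta=\lfloor L^2/4\rfloor/\binom{L+1}2$. Then for all $N\ge m$
\[
M(N)\ge(L+1)\left(1-\binom{L+1}2\Pr[\Bin(m,\theta)\ge t+\lambda]\right)\binom Nm.
\]
\end{example}

\begin{proof}
We define centres $u_0,\dots,u_L$. For each $i<j$ reserve $\lambda$ coordinates on which $u_i=1$, $u_j=-1$ and the other centres vanish. Complete each centre to weight $t+1$ by coordinates of its own. Then $\ip{u_i}{u_j}=-\lambda$ for $i\ne j$.

Let $S_0,\dots,S_L$ be the rows of a random sign matrix with $N$ independent columns, each uniform among the columns with exactly $\lfloor(L+1)/2\rfloor$ positive entries. Two given rows agree in a given column with probability $\theta$. Call an $m$-set $R$ of places \textit{good} if any two rows agree in at most $t+\lambda-1$ places of $R$. The pairs $(u_i,S_i|_R)$ with $R$ good form a star system. The union bound shows that its expected size is at least the stated value.
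\end{proof}

For $t=1$ the condition $k\ge\frac{11}2t$ for $c(k,t)=2$ is exactly sharp.

\begin{example}
We have $c(5,1)\ge\frac{20}9$.
\end{example}

\begin{proof}
Take the centres $u_i=e_i-e_{i+1}$, $i\in\mathbb Z_3$, whose pairwise scalar products are $-1$. Split $N$ places into equal parts $V_i$, $i\in\mathbb Z_3$. Let $S_i$ equal $-1$ on $V_i$ and $1$ elsewhere. Take the pairs $(u_i,S_i|_R)$ with $|R|=3$ and $|R\cap V_{i+1}|\le1$. The vectors $S_i$ and $S_{i-1}$ agree exactly on $V_{i+1}$, so (S2) holds. Each centre receives $(\frac{20}{27}+o(1))\binom N3$ petals as $N\to\infty$. Now apply Example~\ref{ex:blow}.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{thm:stairs}}

Averaging over the subsets of $N-1$ places shows that $M(N)/\binom Nm$ does not increase with $N$. Let $c$ be its limit. Lemma~\ref{lem:structure}(b) gives $\alpha[J_\pm(n,k,t)]\le M(n)+O(n^{m-1})$. Example~\ref{ex:blow}, with $N$ arbitrarily large, gives the matching lower bound. So $c(k,t)$ exists and equals $c$, and for every $N\ge m$
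\begin{equation}\label{eq:sandwich}
\frac{m!\,M(N)}{N^m}\le c(k,t)\le\frac{M(N)}{\binom Nm}.
\end{equation}
The two ends differ by a factor $1+O(1/N)$. The bounds $2\le c(k,t)\le(t+2)2^m$ follow from Example~\ref{ex:two} and~\eqref{eq:finite}.

\paragraph{Part (i).} By (S1), distinct pairs whose petals have the same support have distinct centres. If there were $L+1$ such pairs, Lemma~\ref{lem:plotkin} with $q=m$ would give $k<\kappa_Lt$. Hence $M(N)\le L\binom Nm$.

\paragraph{Part (ii).} Here $t\ge1$, and the bound is trivial for $\Delta<4$. Let $\Delta\ge4$ and use Example~\ref{ex:many}. We have $\theta\ge\frac13$ and $\theta(\kappa_L-1)=1+\frac1L$. Since $m\le(\kappa_L-1)t-\Delta-1$ and $\lambda\ge t/L-1$, we get
\[
t+\lambda-\theta m\ge\frac{\Delta+1}3-1\ge\frac\Delta6.
\]
Also $m\le\frac92t$. Hoeffding's inequality gives
\[
\Pr[\Bin(m,\theta)\ge t+\lambda]\le e^{-2(\Delta/6)^2/m}\le e^{-\Delta^2/(81t)},
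\]
and (ii) follows.

\paragraph{Part (iii).} Put $L+1=\lfloor e^{\varepsilon^2t/8}\rfloor$. We may assume that $L\ge1$, since $c(k,t)\ge2$. In Example~\ref{ex:many} we have $\theta\le\frac12$ and $m\le(2-\varepsilon)t$, so $t+\lambda-\theta m\ge\varepsilon t/2$. By Hoeffding's inequality the probability there is at most $e^{-\varepsilon^2t/4}\le(L+1)^{-2}$. Hence $c(k,t)\ge(L+1)/2\ge\frac14e^{\varepsilon^2t/8}$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

The lower bound is Example~\ref{ex:two}. Let $I$ be an independent set with $|I|\ge2\binom{n-t-1}m$. Note that $m\ge\frac92t+2$. We first find two stars that lie almost entirely in $I$. Then, as in~\cite{FF}, we compare the number of other members of $I$ with the number of missing members of the stars.

\paragraph{Two large stars.}
The star system of Lemma~\ref{lem:structure}(b) has at least $2\binom nm-O(n^{m-1})$ pairs. By Lemma~\ref{lem:plotkin} with $L=2$, the supports of three petals with distinct centres cannot have $m-1$ common places. In particular, every $m$-set of places is the support of the petal of at most two pairs. Call an $m$-set \textit{saturated} if there are exactly two such pairs. All but $O(n^{m-1})$ of the $m$-sets are saturated. Two saturated sets with $m-1$ common places have the same two centres.

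Choose two $m$-sets independently and uniformly at random. With probability $1-O(1/n)$ they are disjoint and every $m$-subset of their union is saturated. In that case, exchanging one place at a time, we see that they have the same centres. Hence there are $u_1\ne u_2$ that are the centres for all but $O(n^{m-1})$ of the $m$-sets.

For $i=1,2$ choose $S_i\in\{-1,1\}^n$ containing $u_i$ so that the corresponding star $\Sigma_i$ with centre $u_i$ has as many members in $I$ as possible. By (S1), all petals with centre $u_i$ lie in one sign vector. Therefore
\[
\mu:=\frac{|\Sigma_1\setminus I|+|\Sigma_2\setminus I|}{n^m}=O(1/n).
\]
Put $Y=I\setminus(\Sigma_1\cup\Sigma_2)$. The assumption on $|I|$ gives $|Y|\ge\mu n^m$. We will prove that
\begin{equation}\label{eq:goal}
|Y|=O\left(\mu^{1+\frac1{2t+1}}n^m+\mu n^{m-1}\right).
\end{equation}
For large $n$ these two estimates force $\mu=0$ and $Y=\emptyset$, that is, $I=\Sigma_1\cup\Sigma_2$.

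\paragraph{Dead sets.}
For a set $T$ of at most $2t+1$ places let $x_i(T)$ be the restriction of $S_i$ to $T\cup\supp u_i$. It lies in $\Omega(n^{m-|T|})$ members of $\Sigma_i$. Call $T$ \textit{dead} if, for $i=1$ or $i=2$, at least half of these members are missing from $I$. Double counting shows that
\begin{equation}\label{eq:dead}
\mbox{there are $O(\mu n^s)$ dead sets of size $s$.}
\end{equation}
In particular, the empty set is not dead.

If $T$ is not dead, then $x_1(T)$ and $x_2(T)$ are kernels of $I$. Indeed, only a fraction $O(1/n)$ of the members of $\Sigma_i$ containing $x_i(T)$ meet a given set of $k$ further places. So Lemma~\ref{lem:kernel} gives two rules.
\begin{itemize}
\item[(D1)] If $\ip{x_i(T)}y=t$ for some $y\in I$, then $T$ is dead.
\item[(D2)] If $\ip{x_1(T_1)}{x_2(T_2)}=t$, then $T_1$ or $T_2$ is dead.
\end{itemize}

\paragraph{Members of $Y$ that contain a centre.}
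Let $y\in Y$ contain $u_i$. Then $y_j=-S_i(j)$ for at least one place $j$, and by (D1) the set $\{j\}$ is dead for every such $j$. By~\eqref{eq:dead}, there are $O(\mu^2n^m)$ vectors $y$ with two or more such places.

Now fix $j$, and suppose that it is the only such place for some $y$. Changing the sign of $S_i$ at $j$ does not increase $|\Sigma_i\cap I|$. So the number of these $y$ is at most the number of $x\in\Sigma_i\cap I$ with $x_j\ne0$. Fix one $y$. Every such $x$ must meet $\supp y$ outside $\supp u_i\cup\{j\}$, since otherwise $\ip xy=t$. This leaves $O(n^{m-2})$ possibilities for $x$. There are $O(\mu n)$ choices of $j$, so this case contributes $O(\mu n^{m-1})$.

\paragraph{Members of $Y$ that contain neither centre.}
Put $C=\supp u_1\cup\supp u_2$. Split these vectors into boundedly many classes $Y_v$ according to their restriction $v$ to $C$. Fix a nonempty class, and put $h=|v|$ and
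\[
s_1=t-\ip v{u_1},\qquad s_2=t-\ip v{u_2},\qquad s_3=t-\ip{u_1}{u_2}.
\]
These numbers lie in $[0,2t+1]$. They are nonzero by (D1) and (D2), since the empty set is not dead. The inequality $\|v+u_1+u_2\|^2\ge0$ reads
\begin{equation}\label{eq:s}
s_1+s_2+s_3\le4t+1+h/2.
\end{equation}

Let $y\in Y_v$. At each place $j\in\supp y$ two of the three signs $y_j$, $S_1(j)$, $S_2(j)$ coincide. Say that $j$ has \textit{type}~1 if $y_j=S_1(j)$, type~2 if $y_j=S_2(j)$, and type~3 if $S_1(j)=S_2(j)$. If all three signs coincide, choose the type arbitrarily. By (D1) and (D2), any $s_i$ places of type $i$ outside $C$ form a dead set.

\medskip\noindent\textit{Case $h\le t+1$.}
Apply Lemma~\ref{lem:structure}(a) to $Y_v$, and let $Y_v^*$ be the resulting subset. Each $y\in Y_v^*$ contains a vector $w$ of weight at most $m$ that lies in no other member of $Y_v^*$. All members coincide on $C$, and $k-h\ge m$. So we may delete the part of $w$ on $C$ and then enlarge $w$ inside $y$, to get $|w|=m$ and $\supp w\cap C=\emptyset$.

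By~\eqref{eq:s} we have $s_1+s_2+s_3\le\frac92t+\frac32<m$. Hence for some $i$ the support of $w$ contains $s_i+1$ places of type $i$, and all $s_i$-subsets of these places are dead. By the Kruskal--Katona theorem, a family of $D$ sets of size $s$ contains all $s$-subsets of only $O(D^{1+1/s})$ sets of size $s+1$. Together with~\eqref{eq:dead}, this leaves $O(\mu^{1+1/s_i}n^m)$ possibilities for $w$. Since $|Y_v|=O(|Y_v^*|)$, the class $Y_v$ satisfies the bound~\eqref{eq:goal}.

\medskip\noindent\textit{Case $h\ge t+2$.}
Put $\eta=h-t-2$. Every $y\in Y_v$ has $k-h=m-1-\eta$ nonzero coordinates outside $C$. We claim that $\supp y$ contains a dead set $T$ with $|T\cap C|\le\eta$. Given this, $y$ is determined by $T$, by at most $m-1-|T|$ further places and by its signs. Then~\eqref{eq:dead} gives $|Y_v|=O(\mu n^{m-1})$, which completes the proof of~\eqref{eq:goal}.

To prove the claim, put
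\[
G_1=\{j\in\supp u_2\setminus\supp u_1: v_j=-u_2(j)\},\qquad
G_2=\{j\in\supp u_1\setminus\supp u_2: v_j=-u_1(j)\}.
\]
Choose $B_i\subset G_i$ of size $b_i=\min\{|G_i|,\eta\}$. Every place of $B_i$ has type $i$ or type $3$.

Suppose that $(\supp y\setminus C)\cup B_1\cup B_2$ contains a set $T$ of $s_i$ places of type $i$. If $i\in\{1,2\}$, then $T\cap C\subset B_i$ and $\ip{x_i(T)}y=t$, so $T$ is the required set by (D1). If $i=3$, then
\[
\ip{x_1(T\setminus B_2)}{x_2(T\setminus B_1)}=\ip{u_1}{u_2}+|T|=t,
\]
so $T\setminus B_2$ or $T\setminus B_1$ is the required set by (D2). Thus the claim can fail only if
\begin{equation}\label{eq:fail}
k-h+b_1+b_2\le s_1+s_2+s_3-3.
\end{equation}

If $b_1=b_2=\eta$, then~\eqref{eq:s} and~\eqref{eq:fail} give $k\le6t+2-h/2\le\frac{11}2t+1$, a contradiction. So we may assume that $b_2=|G_2|$. Let $g=|\supp u_1\cap\supp u_2|$. Each place contributes at least $-1$ to $\ip v{u_1}+\ip v{u_2}+\ip{u_1}{u_2}$. A negative contribution is possible only on $G_1$, on $G_2$ and on the $g$ common places. Hence $s_1+s_2+s_3\le3t+|G_1|+|G_2|+g$, and~\eqref{eq:fail} gives
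\[
k\le3t-3+h+g+|G_1|-b_1.
\]
If $b_1=|G_1|$, then $k\le5t-1$, because $h+g\le|C|+g=2t+2$. If $b_1=\eta$, then $k\le 5t$, because $g+|G_1|\le t+1$. Both are impossible, and the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thm:chi}}

The \textit{sign pattern} of a vertex is the sequence of its $k$ nonzero coordinates, read from left to right. For $t\ge0$, Theorem~\ref{thm:FF}, inequality~\eqref{eq:trivial} and the bound $\chi\ge|V|/\alpha$ give
\[
\chi[J_\pm(n,k,t)]=\Omega\big(n^{\min\{t+1,k-t\}}\big).
\]

\paragraph{The case $t\ge1$.}
We first use the colouring of Graham and Sloane~\cite{GS}. Take a prime $q\in(n,2n]$. Colour $x$ by its sign pattern and by the sums $\sum_{i\in\supp x}i^j$ modulo $q$ for $j=1,\dots,k-t$. Distinct vertices $x,y$ of the same colour have distinct supports, and Newton's identities show that $|\supp x\setminus\supp y|>k-t$. So $\ip xy<t$. This colouring uses $O(n^{k-t})$ colours.

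Next we give a colouring with $O(n^{t+1})$ colours. For each $d\in[n]$ cut $[n]$ into $\lceil n/d\rceil$ intervals with at most $d$ elements. Lemma~\ref{lem:universal}, applied to the set of intervals with $\ell=k$, gives a family $\mathcal S_d$ of $O(\log(2n/d))$ vectors in $\{-1,1\}^n$ that are constant on the intervals.

For a vertex $x$ let $d$ be the least distance between two elements of $\supp x$. These elements lie in different intervals, so $x\subset S$ for some $S\in\mathcal S_d$. Choose $T\subset\supp x$ of size $t+1\ge2$ that contains two elements at distance $d$. Colour $x$ by $(d,T,S)$. Two vertices of the same colour have scalar product at least $t+1$. For each $d$ there are $O(n^t)$ choices of $T$, so the number of colours is
\[
O\Big(n^t\sum_{d=1}^n\log\frac{2n}d\Big)=O(n^{t+1}).
\]

\paragraph{The case $t=0$, upper bounds.}
For $k=1$ there are only $2n$ vertices. For $k=2,3$ colour a vertex by its sign pattern and by the second element of its support. A common place of two vertices of the same colour has the same position in both supports, so their scalar product is positive. For $k\ge4$ colour $x$ by the first element of its support and by a vector $S\in\mathcal S_1$ containing $x$. This uses $O(n\log n)$ colours.

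\paragraph{The case $t=0$, $k\ge4$, lower bound.}
Consider a proper colouring with at most $\lambda n$ colours, where $\lambda$ is a positive integer. Apply Lemma~\ref{lem:structure}(b) to each colour class. Altogether $O(\lambda n^{k-1})$ vertices are left out; call them \textit{exceptional}. The centres are signplaces, and by (S2) each class has at most two of them. By (S1) we obtain at most $2\lambda n$ stars that cover all non-exceptional vertices.

At least $n/2$ places carry the centres of at most $4\lambda$ of these stars. Among such places choose disjoint sets $A$ and $B$ of size $\lfloor n/4\rfloor$. For $i\in A\cup B$ and $j\in[n]$ let $f_i(j)\in\{-1,1\}^{4\lambda}$ list the $j$-th coordinates of the sign vectors of the stars centred at the place $i$, padded with ones. Label each pair $(a,b)\in A\times B$ by $(f_a(b),f_b(a))$.

Some label is used on a fraction $\delta\ge2^{-8\lambda}$ of the pairs. Two applications of Jensen's inequality give at least $\delta^{2(k-2)}\lfloor n/4\rfloor^k$ tuples
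\[
(a_1,a_2,b_1,\dots,b_{k-2})\in A^2\times B^{k-2}
\]
in which all pairs $(a_i,b_j)$ have this label. Only $O(n^{k-1})$ tuples have a repeated entry. For each of the others consider the vertex
\[
e_{a_1}-e_{a_2}+e_{b_1}-e_{b_2}+\sum_{j=3}^{k-2}e_{b_j}.
\]
It lies in none of our stars centred at a place $a_i$, because $f_{a_i}(b_1)=f_{a_i}(b_2)$. It lies in none centred at a place $b_j$, because $f_{b_j}(a_1)=f_{b_j}(a_2)$. So it is exceptional. Each vertex arises from at most $k!$ tuples. Hence $2^{-16k\lambda}n^k=O(\lambda n^{k-1})$, and $\lambda=\Omega(\log n)$.

\paragraph{The case $t<0$.}
Put $d=k-|t|$, so that $r+1=\lceil k/d\rceil$ and $1\le k-rd\le d$.

For the lower bound take disjoint blocks $B_1,\dots,B_{\lfloor n/d\rfloor}$ of $d$ places. To a tuple $z_0<\dots<z_r$ assign the vertex that equals $(-1)^i$ on $B_{z_i}$ for $i<r$, and equals $(-1)^r$ on the first $k-rd$ places of $B_{z_r}$. The vertices assigned to $(z_0,\dots,z_r)$ and $(z_1,\dots,z_{r+1})$ have $k-d$ common places, with opposite signs on all of them. So we have a homomorphism from $\mathrm{Sh}_{r+1}(\lfloor n/d\rfloor)$ to $J_\pm(n,k,t)$, and~\eqref{eq:shift} applies.

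For the upper bound colour a vertex by its sign pattern and by the colour of its support from Lemma~\ref{lem:shift}. Suppose that two vertices of the same colour have scalar product at most $t$. Let $x_1<\dots<x_k$ and $y_1<\dots<y_k$ be their supports. Draw an arc $i\to j$ on $[k]$ whenever $x_i=y_j$ and $i\ne j$. Since the sign patterns coincide, every place with opposite signs gives an arc, so there are at least $|t|$ arcs.

The arcs form an increasing partial map without fixed points. Therefore they split $[k]$ into at most $k-|t|=d$ monotone paths. One of these paths has at least $\lceil k/d\rceil=r+1$ vertices. This contradicts Lemma~\ref{lem:shift}, applied to $x,y$ or to $y,x$. Thus the colouring is proper even for $K_\pm(n,k,t)$. \qed

\section{The case \texorpdfstring{$k=4$, $t=1$}{k = 4, t = 1}}\label{small}

Here we prove Theorem~\ref{thm:41}. Four stars can form an independent set of size $2n^2-O(n)$, the same as in Example~\ref{ex:pairs} up to the linear term, so we have to separate two near-extremal structures.

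Let $I$ be an independent set in $J_\pm(n,4,1)$ with
\[
|I|\ge16\binom{\lfloor n/2\rfloor}2\ge2n^2-8n+6.
\]
Vectors of weight $2$ are called \textit{roots}, and the letters $a,b$ denote signplaces. In sums such as $r+a+b$ the supports of the summands are disjoint.

\subsection{Partners}

Let $\mathcal K$ be the set of roots that are kernels of $I$, and let $P$ be the set of signplaces occurring in them. If $a+b\in\mathcal K$, then by Lemma~\ref{lem:kernel} every kernel containing $a$ contains $b$ or $-b$. So the place of $b$ is determined by $a$; call it the \textit{partner} of $a$. Every member of $I$ containing $a$ is nonzero at the partner of $a$. The supports of the roots in $\mathcal K$ are the edges of a graph $\Gamma$ on $[n]$ with maximum degree at most $2$.

Call a root $a+b$ \textit{matched} if $a,b\in P$ and each of $a,b$ lies on the partner of the other. All roots in $\mathcal K$ are matched. An edge of $\Gamma$ carries $1$, $2$ or $4$ matched roots, which use $2$, $3$ or $4$ signplaces respectively. Different edges use different signplaces. An edge with four matched roots is called \textit{full}; it is a component of $\Gamma$.

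Let $s$ be the number of full edges, let $z=n-2s$ be the number of remaining places, and let $N\le2z$ be the number of signplaces outside $P$. The number of matched roots is at most
\[
4s+\tfrac23(2z-N).
\]

We will use the following observation several times.
\begin{itemize}
\item[$(*)$] If a root $p$ is not in $\mathcal K$, then there are $O(1)$ matched roots $r$ with $r+p\in I$.
\end{itemize}
Indeed, by the definition of a kernel all such $r$ meet a fixed set of at most four places.

\subsection{Counting up to a linear error}

Apply Theorem~\ref{thm:Fu} to the members of $I$ that contain no root from $\mathcal K$. The family $\mathcal M$ has no sets of size $1$ or $2$, and hence at most one set of size $3$. So each selected member has a signplace that lies in no other selected member. Thus only $O(n)$ members of $I$ contain no root from $\mathcal K$. Write each of the others as $r+a+b$ with $r\in\mathcal K$.

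Suppose that the place of $a$ is adjacent in $\Gamma$ to a place of $r$. Then $\supp(r+a)$ is connected in $\Gamma$. For fixed $b$ these supports pairwise intersect, since $I$ is independent, so there are $O(1)$ of them. Hence this happens, for $a$ or for $b$, in $O(n)$ members. In every other member, $a\in P$ implies that the partner of $a$ is the place of $b$, and the same holds with $a$ and $b$ exchanged. Three cases remain.

If $a,b\in P$, then the member is a sum of two matched roots.

If exactly one of $a,b$ lies in $P$, then there are $O(n)$ choices for the root $a+b$, and this root is not in $\mathcal K$. By $(*)$ there are $O(n)$ such members.

Finally, let $a,b\notin P$. For a fixed $a\notin P$ only $O(1)$ roots $r\in\mathcal K$ occur in members $r+a+b$. To see this, fix a member $x$ containing $a$. Every member $r+a+b$ shares a second place with $x$. So either $r$ meets $\supp x$, or $b$ is one of six signplaces and $(*)$ applies to $a+b$. Moreover, if $r+a$ is not a kernel, then it lies in at most $8$ members of $I$. Therefore, with $O(n)$ exceptions, both $r+a$ and $r+b$ are kernels. Let $W$ be the number of members for which this holds.

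For $a\notin P$ put $\tau(a)=\{r\in\mathcal K: r+a\mbox{ is a kernel}\}$, and for $a\in P$ put $\tau(a)=\emptyset$. By Lemma~\ref{lem:kernel}, the sets $\tau(a)$ and $\tau(-a)$ are disjoint. By the same lemma, the scalar product of distinct roots in $\tau(a)$ is neither $1$ nor $0$, so it is negative. In particular, if $r,-r\in\tau(a)$, then $\tau(a)=\{\pm r\}$.

For a signplace $a$ and a place $j$ let $w(a,j)$ be the number of pairs $(r,b)$ such that
\[
b=\pm e_j,\qquad r\in\tau(a)\cap\tau(b),\qquad r+a+b\in I.
\]
Each $r$ occurs with at most one $b$. If some $b$ occurs with two roots, then their scalar product is not $-1$, since $I$ is independent. So they are opposite, and $\tau(a)$ consists of just these two roots. In all cases $w(a,j)\le2$. Hence $W\le\frac12\sum_{a,j}w(a,j)\le Nz$, and
\[
2n^2-O(n)\le|I|\le\tfrac12\left(4s+\tfrac23(2z-N)\right)^2+Nz+O(n).
\]

Write $N=2z\beta$ with $0\le\beta\le1$. The main term on the right is convex in $\beta$. At $\beta=0$ it equals $2(n-z/3)^2\le2n^2-zn$, and at $\beta=1$ it equals $2n^2-4z(n-z)$. Therefore
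\[
(1-\beta)zn+4\beta z(n-z)=O(n).
\]
It follows that $z(n-z)=O(n)$ and $(1-\beta)z=O(1)$. So either $z=O(1)$, or $|P|=4s+2(1-\beta)z=O(1)$.

\subsection{The case \texorpdfstring{$|P|=O(1)$}{|P| = O(1)}}

We show that this case is impossible. Here $|\mathcal K|=O(1)$ and $W\ge4\binom n2-O(n)$. For distinct places $i,j$ put
\[
w_{ij}=w_{ji}=w(e_i,j)+w(-e_i,j)\le4.
\]
Since $W\le\sum_{i<j}w_{ij}$, all but $O(n)$ pairs have $w_{ij}=4$.

There is a set $A$ of $\Omega(n)$ places $i$ with the same pair $(\tau(e_i),\tau(-e_i))$. Choose $i,j\in A$ with $w_{ij}=4$. Only $b=e_j$ contributes to $w(e_i,j)=2$, so $\tau(e_i)=\{\pm u\}$ for a root $u$. Similarly $\tau(-e_i)=\{\pm v\}$ for a root $v\ne\pm u$. Lemma~\ref{lem:kernel} gives $\ip{\pm u}v\ne1$, so $\ip uv=0$.

All but $O(1)$ places $j$ satisfy $w_{ij}=4$ for some $i\in A$. For such a place both $u$ and $v$ belong to $\tau(e_j)\cup\tau(-e_j)$. Being orthogonal, they lie in different sets. So for each $b=\pm e_j$ one of $u+b$ and $v+b$ is a kernel.

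Let $y\in I$ contain none of the roots $\pm u,\pm v$. By Lemma~\ref{lem:kernel} it is orthogonal to $u$ and $v$. By the same lemma it contains none of the signplaces $b$ just described. Thus there are $O(1)$ such vectors $y$. The members of $I$ containing a fixed root give an independent set in $J_\pm(n-2,2,-1)$. By Theorem~\ref{thm:CK},
\[
|I|\le4\binom{n-2}2+O(1)=2n^2-10n+O(1),
\]
which contradicts the assumption on $|I|$.

\subsection{The case \texorpdfstring{$z=O(1)$}{z = O(1)}}

If the support of a member of $I$ meets a full edge, then it contains this edge. So for $z\le1$ the set $I$ is contained in a set from Example~\ref{ex:pairs}, as required.

Suppose that $z\ge2$. At most $16\binom s2$ members are supported on two full edges, and $O(1)$ members are supported on the $z$ remaining places. Every other member has the form $r+p$, where $r$ is one of the $4s$ roots on the full edges and $p$ is a root on the remaining places. By $(*)$, only $O(1)$ of these have $p\notin\mathcal K$.

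For fixed $r$ consider the roots $p\in\mathcal K$ on the remaining places with $r+p\in I$. Their pairwise scalar products differ from $1$ by Lemma~\ref{lem:kernel}, and from $-1$ because $I$ is independent. So any two of their supports are equal or disjoint. An edge that is not full carries at most two matched roots, so there are at most $2\lfloor z/2\rfloor$ such $p$. Hence for large $n$
\[
|I|\le16\binom s2+8s\lfloor z/2\rfloor+O(1)<16\binom s2+16s\lfloor z/2\rfloor\le16\binom{\lfloor n/2\rfloor}2.
\]
This contradiction completes the proof of Theorem~\ref{thm:41}. \qed

\section{Open questions}\label{open}

\paragraph{The leading coefficient.}
For $2t+3\le k<\frac{11}2t$ we have the approximation~\eqref{eq:sandwich}, but no closed formula for $c(k,t)$. The first case is $\frac{20}9\le c(5,1)\le3$. We also do not know the exponential growth rate of $c(k,t)$ when $k/t$ tends to a limit in $(2,3)$.

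\paragraph{The range $k\le2t+2$.}
Here stars no longer describe all large independent sets, and Theorem~\ref{thm:41} is the only case that we settle. For odd $t$ and $k=2t+2$, the construction of Example~\ref{ex:pairs} gives $2^k\binom{\lfloor n/2\rfloor}{k/2}$ vectors. Is it optimal for every odd $t$ and large $n$?

\paragraph{The size of $n$.}
The value of $n_0(k)$ given by Theorem~\ref{thm:Fu} is very large. Does Theorem~\ref{thm:exact} hold with $n_0(k)$ polynomial in $k$?

\paragraph{Chromatic numbers.}
Cherkashin and Kiselev asked whether $\chi[J_\pm(n,k,t)]=\chi[K_\pm(n,k,t)]$ for negative $t$. Theorem~\ref{thm:chi} shows that the ratio is bounded. It is open whether the ratio tends to $1$.

\end{document}
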